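\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
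\newcommand{\one}{\mathbf{1}}

\title[Vanishing at infinity]{A short proof of vanishing at infinity on reductive homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kr\"otz, Sayag and Schlichtkrull
which says when the smooth vectors of $L^p(G/H)$ vanish at infinity, for $G$
real reductive and $H$ connected and unimodular. One implication comes from
nearest point projection in $G/K$ and needs no algebraicity. The other comes
from Fatou's lemma. The original statement needs a correction when $G$ has
non-compact center. We supply it, along with a criterion that decides all cases.
\end{abstract}

\maketitle

\section{Introduction}

A function on $\R^n$ whose derivatives of all orders lie in $L^p$, $p<\infty$,
tends to zero at infinity. On a homogeneous space the same conclusion
gives the decay of $L^p$ generalized matrix coefficients. However, it can
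fail there, because the space may become thin at infinity.

Let $G$ be a connected real reductive group in the sense of \cite{W}, and let
$H$ be a closed connected subgroup. Suppose that $Z=G/H$ is \emph{unimodular},
meaning that it has a $G$-invariant measure $\mu_Z$. For $1\le p<\infty$ the
space $L^p(Z)^\infty$ of smooth vectors consists of the $f\in C^\infty(Z)$
with $Df\in L^p(Z)$ for every $D\in\mathcal U(\gf)$ (\cite{P}, Thm.~5.1).

\begin{definition}
The space $Z$ has \emph{VAI} if, for each $1\le p<\infty$, every
$f\in L^p(Z)^\infty$ vanishes at infinity.
\end{definition}

Unimodular groups have VAI (\cite{P}, Lemma 5.1), and so do reductive symmetric
spaces \cite{KS}. The main theorem of Kr\"otz, Sayag and Schlichtkrull
(\cite{KSS}, Thm.~1.2) states that a space of algebraic type has VAI if and only if
it is of reductive type. We prove it in the following form.

\begin{theorem}\label{main}
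Let $G$, $H$ and $Z$ be as above.
\begin{enumerate}
\item If $Z$ is of reductive type, then it has {\rm VAI}.
\item Suppose that $Z$ is of algebraic type and satisfies $(*)$ below. If $Z$ is not
of reductive type, then some unbounded function belongs to $L^p(Z)^\infty$
for all $1\le p<\infty$, and so {\rm VAI} fails.
\end{enumerate}
\end{theorem}

The two types are those of \cite{KSS}.

\begin{definition}
\emph{Reductive type} means that $H$ is a real reductive group which acts
completely reducibly on $\gf$. \emph{Algebraic type} means that $\Ad(H)$ is the
identity component of an algebraic subgroup of $\Ad(G)$.
\end{definition}

Part (1) has no algebraicity hypothesis, and thus answers a question left
open in the introduction of \cite{KSS}. To state $(*)$, let $\zf$ be the center
of $\gf$, and let $\zf_c\subset\zf$ be the Lie algebra of the maximal compact
central subgroup of $G$. The condition is:
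\begin{equation}
\text{every nilpotent $N\in[\gf,\gf]$ that lies in $\hf+\zf$ lies in $\hf+\zf_c$.}
\tag{$*$}
\end{equation}
It is automatic if $G$ has compact center, for instance if $G$ is semisimple,
and also if $\zf\subset\hf$. It is automatic as well if $\hf$ is algebraic in the
matrix realization of $\gf$, which is the hypothesis in the later account
\cite{KS2}, Thm.~4.3. Indeed, $\hf$ then contains the nilpotent parts of its
elements. Condition $(*)$ does not appear in \cite{KSS}, but the statement is
false without it.

\begin{example}\label{ex}
Let $G=\GL(2,\R)^+$ and
$H=\big\{e^t\big(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\big)\mid t\in\R\big\}$.
Then $\Ad(H)$ is a non-trivial unipotent algebraic group, so $Z$ is of
algebraic type and not of reductive type. Yet $Z$ has VAI, by the result
of \cite{P} for groups, since $\SL(2,\R)$ acts simply transitively on it.
\end{example}

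No case is lost by imposing $(*)$, because the same argument settles all of them.
The Borel--Tits theorem places $H$ in a parabolic subgroup $Q=LU$ such that
$\Ad(U)$ contains the unipotent radical of the Zariski closure of $\Ad(H)$.
Let $\lambda:Q\to L$ be the projection.

\begin{theorem}\label{general}
Let $Z$ be unimodular, with no further assumption. Then $Z$ has {\rm VAI}
if and only if $\lambda|_H$ is proper.
\end{theorem}

The proof in \cite{KSS} estimates $\vol_Z(Bz)$ for a compact
neighborhood $B$ of $\one$ in $G$. The lower bound is reached through a bound on
the fibers of algebraic maps, a minorant which is a matrix coefficient, and
invariant convex cones. The converse uses adapted coordinates on $Z$, with
estimates of Jacobians and of derivatives of all orders. (For semisimple $G$ and $H$
there is an older analytic proof of the lower bound, cited in
\cite{KSS}, Section~5. The preprint \cite{KSS0} approached it through
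Jacobians.)

We measure in $H$ instead of $Z$, and study $\vol_H(H\cap g^{-1}Bg)$.
Section~\ref{S:vol} shows that VAI amounts to the boundedness of this function
of $g$. In the reductive case, for suitable $B$, one projection shows that the
maximum is at $g=\one$ (Section~\ref{S:red}). In the non-reductive case the function is
unbounded by Fatou's lemma (Section~\ref{S:nonred}). No coordinates are needed.

Several ingredients are borrowed. The link between Sobolev estimates and
volumes is due to Bernstein \cite{B}, and Section~\ref{S:vol} is a variant of his
argument (compare \cite{KS2}, Lemma~4.2). The two structure theorems that we quote, of
Mostow and of Borel--Tits, also underlie \cite{KSS}. From that paper we take
the escape direction $a_t$ and the idea of summing bumps of growing height.
That projection onto an invariant convex set decreases displacement is a standard
device in non-positive curvature (see \cite{BH}, II.6.2).

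\section{Notation}

A \emph{ball} is a compact symmetric neighborhood of $\one$ in $G$. Put
$z_0=H\in Z$. The groups $G$ and $H$ are unimodular, and we normalize their Haar measures
so that
\begin{equation}\label{weil}
\int_G F(y)\,dy=\int_Z\int_H F(yh)\,dh\,d\mu_Z(yH)
\end{equation}
for all Borel functions $F\ge0$.

Write $\gf=\zf\oplus\gf'$ with $\gf'=[\gf,\gf]$. Let $\bG$ be the adjoint group of
$\gf'_\C$, an algebraic group over $\R$, acting on $\gf_\C$ and trivially on $\zf$. We identify the
Lie algebra of $\bG(\R)$ with $\gf'$. Let $\bH\subset\bG$ be the Zariski closure of
$\Ad(H)$, let $\mathbf N$ be its unipotent radical, and put
$$\mf=\zf+\operatorname{Lie}\bH(\R),\qquad \nf=\operatorname{Lie}\mathbf N(\R)\subset\gf'.$$
Then $\mf$ contains $\hf$ and $\nf$. If $Z$ is of algebraic type, then $\mf=\hf+\zf$.

\begin{lemma}\label{type}
The space $Z$ is of reductive type if and only if $\nf=0$.
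\end{lemma}

\begin{proof}
The groups $\Ad(H)$ and $\bH$ have the same invariant subspaces, and a linear algebraic group in
characteristic zero acts completely reducibly exactly when its
unipotent radical is trivial. It remains to see that $H$ is then a real reductive group.
Its Lie algebra is reductive. The semisimple analytic subgroup $H'=[H,H]$ is
closed and has finite center, since $G$ finitely covers a linear group.
Hence $H$ finitely covers the real reductive group
$(H/H')\times\operatorname{Int}([\hf,\hf])$.
\end{proof}

\section{VAI versus volumes in $H$}\label{S:vol}

For a ball $B$ define
$$I_B(g)=\vol_H(H\cap g^{-1}Bg)\qquad(g\in G).$$

\begin{lemma}\label{unfold}
Let $z=gz_0$, and let $\phi\ge0$ be a Borel function on $Z$. Then
\begin{align}
\int_B\phi(xz)\,dx&\le I_{B^2}(g)\int_{Bz}\phi\,d\mu_Z,\label{upper}\\
I_B(g)\vol_Z(Bz)&\le\vol_G(B^2).\label{lower}
\end{align}
\end{lemma}

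\begin{proof}
Formula \eqref{weil} for $F(y)=1_{Bg}(y)\phi(yz_0)$ reads
$$\int_B\phi(xz)\,dx=\int_{Bz}\phi(yz_0)\vol_H(H\cap y^{-1}Bg)\,d\mu_Z(yH).$$
A point of $Bz$ has a representative $y=bg$ with $b\in B$, and $b^{-1}B\subset B^2$.
This gives \eqref{upper}. For \eqref{lower}, use the same formula with $B^2$ in
place of $B$ and $\phi=1_{Bz}$, and note that $b^{-1}B^2\supset B$.
\end{proof}

\begin{prop}\label{criterion}
If $I_B$ is bounded for every ball $B$, then $Z$ has {\rm VAI}. Otherwise some
unbounded function belongs to $L^p(Z)^\infty$ for all $1\le p<\infty$.
\end{prop}

\begin{proof}
Suppose that all $I_B$ are bounded. Fix $B$, and let $f\in L^p(Z)^\infty$.
Put $\phi=\sum_D|Df|^p\in L^1(Z)$, where $D$ runs over a basis of the elements of
$\mathcal U(\gf)$ of degree at most $\dim G+1$. Apply the local Sobolev inequality at $\one\in G$,
written with right invariant vector fields, to $x\mapsto f(xz)$. Together with \eqref{upper} it gives
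$$|f(z)|^p\le c\int_B\phi(xz)\,dx\le c\,(\sup I_{B^2})\int_{Bz}\phi\,d\mu_Z,$$
with $c$ independent of $z$. As $z\to\infty$ the set $Bz$ eventually misses any given compact
set, so the last integral tends to $0$.

Now suppose that $I_B$ is unbounded. By \eqref{lower} there are $z_n\in Z$ with
$\vol_Z(Bz_n)\le2^{-n}$. Then $\phi=\sum_{n\ge1}n1_{Bz_n}$ lies in $L^p(Z)$ for all
$1\le p<\infty$. Choose a ball $B'$ with $B'B'\subset B$, and a smooth $\psi\ge0$ of
integral $1$ supported in $B'$. The convolution
$$f(z)=\int_G\psi(x)\phi(x^{-1}z)\,dx$$
is a G\aa rding vector, so it belongs to each $L^p(Z)^\infty$. It is at least $n$ on the
neighborhood $B'z_n$ of $z_n$.
\end{proof}

\section{Reductive spaces have VAI}\label{S:red}

Assume that $Z$ is of reductive type, so that $\bH$ is reductive. Mostow's theorem
(\cite{M}; see also \cite{BHC}, \S1) says that the Lie algebra of a reductive
algebraic subgroup of a real semisimple algebraic group is stable under some Cartan
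involution. We may therefore choose the Cartan involution $\theta$ of $G$ so that
$\theta\mf=\mf$.

Let $\gf=\kf\oplus\pf$ be the Cartan decomposition, and let $S=G/K$, with
base point $o$ and invariant Riemannian distance $d$. This space is complete,
simply connected and non-positively curved. The sets
$$B_r=\{x\in G\mid d(xo,o)\le r\}\qquad(r>0)$$
are balls, and every ball is contained in one of them. By
Proposition~\ref{criterion}, Theorem~\ref{main}(1) follows from the next result.

\begin{prop}\label{max}
For all $g\in G$ and $r>0$ we have $I_{B_r}(g)\le I_{B_r}(\one)$.
\end{prop}

\begin{proof}
Let $M\supset H$ be the analytic subgroup with Lie algebra $\mf$. The elements of $\Ad(H)$
preserve $\hf$ and have determinant $1$ on it. These conditions are algebraic,
so they hold on $\bH\supset\Ad(M)$. Thus conjugation by $M$ preserves $H$ and its
Haar measure.

Since $\mf$ is $\theta$-stable, the orbit $Mo$ is the complete totally geodesic
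submanifold $\exp(\mf\cap\pf)o$ (see \cite{H}, Ch.~IV, \S7). In particular it is closed
and convex. Hence each $s\in S$ has a unique nearest point $\pi(s)\in Mo$, and $\pi$ does
not increase distances (\cite{BH}, Prop.~II.2.4). By uniqueness $\pi$ commutes with $H$.

Write $\pi(g^{-1}o)=m^{-1}o$ with $m\in M$. For all $h\in H$ we obtain
$$d(hm^{-1}o,m^{-1}o)\le d(hg^{-1}o,g^{-1}o).$$
Consequently
$$H\cap g^{-1}B_rg\ \subset\ H\cap m^{-1}B_rm\ =\ m^{-1}(H\cap B_r)m,$$
and the last set has volume $I_{B_r}(\one)$.
\end{proof}

\section{Non-reductive spaces fail VAI}\label{S:nonred}

The Borel--Tits theorem (\cite{BT}, \S3; see also \cite{Hu}, \S30.3) says that a
unipotent $\R$-subgroup of $\bG$ lies in the unipotent radical of a parabolic
$\R$-subgroup which contains its normalizer. Applied to $\mathbf N$, it yields a parabolic
subgroup $Q=LU$ of $G$ with
$$H\subset Q,\qquad\nf\subset\uf.$$
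Choose $X\in\gf$, centralized by $L$, such that $\ad X$ has negative eigenvalues on $\uf$,
and put $a_t=\exp(tX)$. The projection $\lambda:Q\to L$ is a homomorphism which fixes the
center of $G$ pointwise, and
\begin{equation}\label{limit}
\lambda(q)=\lim_{t\to\infty}a_tqa_t^{-1}\qquad(q\in Q).
\end{equation}

\begin{prop}\label{fatou}
If $\lambda|_H$ is not proper, then $I_B(a_t)\to\infty$ as $t\to\infty$, for every sufficiently
large ball $B$.
\end{prop}

\begin{proof}
Choose a ball $B'$ such that the closed set $E=\{h\in H\mid\lambda(h)\in B'\}$ is not compact.
Let $V\subset E$ be a compact neighborhood of $\one$ in $H$. Then $EV$ contains infinitely
many disjoint translates of $V$, so $\vol_H(EV)=\infty$. Suppose that the interior of $B$
contains $B'B'$. By \eqref{limit}, each $h\in EV$ satisfies $a_tha_t^{-1}\in B$ for all large
$t$. Fatou's lemma now gives
\[
\liminf_{t\to\infty}I_B(a_t)\ge\vol_H(EV)=\infty.\qedhere
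\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma~\ref{type} there is a non-zero $N\in\nf$. As $Z$ is of algebraic type,
$N\in\hf+\zf$, and by $(*)$ there is $C\in\zf_c$ with $Y=N+C\in\hf$. The subgroup
$\exp(\R Y)$ of $H$ is unbounded, because $\Ad(\exp sY)=e^{s\ad N}$ is a non-constant
polynomial in $s$. Its image under $\lambda$ is $\exp(\R C)$, which is bounded. So
$\lambda|_H$ is not proper, and Propositions~\ref{fatou} and~\ref{criterion} apply.
\end{proof}

This completes the proof of Theorem~\ref{main}. The general criterion needs one more step.

\begin{proof}[Proof of Theorem \ref{general}]
If $\lambda|_H$ is not proper, VAI fails by Propositions~\ref{fatou} and~\ref{criterion}.

Suppose that it is proper. Then $H_1=\lambda(H)$ is closed and connected, and $\lambda$ carries
the Haar measure of $H$ to a Haar measure of $H_1$. The Zariski closure of $\Ad(H_1)$ is
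the image of $\bH$ under the algebraic Levi projection, which kills $\mathbf N$. This closure is therefore
reductive, and $G/H_1$ is of reductive type by Lemma~\ref{type}.

Let $K$ be a maximal compact subgroup of $G$, so that $G=KQ$. Given a ball $B$, choose a ball
$B'$ containing the compact set $\lambda(Q\cap KBK)$. If $g=kq$, $h\in H$ and
$ghg^{-1}\in B$, then $\lambda(q)\lambda(h)\lambda(q)^{-1}\in B'$. Hence
$$I_B(g)\le\vol_{H_1}\big(H_1\cap\lambda(q)^{-1}B'\lambda(q)\big).$$
The right side is bounded by Proposition~\ref{max} for $H_1$, and
Proposition~\ref{criterion} gives VAI.
\end{proof}

\subsection{Final remarks}

\par{\bf 1.} The volume estimates of \cite{KSS} follow at once. If $Z$ is of reductive type
and $B^2\subset B_r$, then \eqref{upper} with $\phi=1$ and Proposition~\ref{max} give
$$\vol_Z(Bz)\ge\frac{\vol_G(B)}{\vol_H(H\cap B_r)}\qquad(z\in Z).$$
If $\lambda|_H$ is not proper, then \eqref{lower} and Proposition~\ref{fatou} give
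$\vol_Z(Ba_tz_0)\to0$ as $t\to\infty$, for every ball $B$.

\par{\bf 2.} The proof of \cite{KSS}, Prop.~7.1, places inside $\uf$ the largest ideal of
$\hf$ that acts nilpotently on $\gf$. This is the step which fails in Example~\ref{ex},
where that ideal is $\hf$ itself and is not contained in $[\gf,\gf]$.

\par{\bf 3.} Contrary to a remark in the introduction of \cite{KSS}, algebraicity cannot be dropped from
Theorem~\ref{main}(2), even for simple $G$. Embed the group $H$ of Example~\ref{ex} in
$\SL(3,\R)$ by $h\mapsto\operatorname{diag}(h,\det h^{-1})$. The resulting space is not of
reductive type. On a ball the moduli of all eigenvalues are bounded above and away from zero, so the
condition $ghg^{-1}\in B$ bounds the parameter $t$ of $h$ independently of $g$. Thus all
$I_B$ are bounded, and VAI holds.

\end{document}
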